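\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\Hh}{\mathcal{H}_h}
\newcommand{\Hv}{\mathcal{H}_v}
\newcommand{\cSet}{\widehat{\Theta_2}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\ext}{\mathbin{\square}}

\title[The Gray tensor product by sorting words]{The Gray tensor product of cellular sets\\ by sorting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

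\begin{document}

\begin{abstract}
Maehara extended the lax Gray tensor product to $\Theta_2$-sets, and showed that the extension is left Quillen for Ara's model structure and associative up to homotopy.
We give a short proof of both statements.
The point-set assertions come from one unique factorisation, and the horn fillings come from an elementary way of sorting a word.
The argument also shows that the associativity comparison maps are built from vertical inner horns alone.
\end{abstract}

\maketitle

\section{Introduction}
Much of $2$-category theory is phrased in terms of lax natural transformations, and these are classified by the \emph{Gray tensor product} $\boxtimes$ \cite{Gray}.
To use them in a homotopy coherent setting, one needs a version of $\boxtimes$ for $(\infty,2)$-categories.
In Ara's model of \emph{$2$-quasi-categories} \cite{Ara}, which are certain presheaves on Joyal's category $\Theta_2$, there is an evident candidate.
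One restricts the $a$-fold strict product to $\Theta_2$ and extends it by colimits to a functor $\otimes_a$.

Maehara \cite{Maehara} proved that this candidate works, and his theorem has two halves.
The first says that each $\otimes_a$ is left Quillen.
The second says that these functors form a normal lax monoidal structure whose comparison maps $\mu$, and more generally their Leibniz versions $\hat\mu$ at monomorphisms, are relative cell complexes of inner horn inclusions.
The purpose of this paper is to give a short proof of the whole theorem (\cref{lax,assoc,quillen}).

Gray tensor products have also been constructed for complicial sets by Verity \cite{Verity} and for scaled simplicial sets by Gagna, Harpaz and Lanari \cite{GHL}.
On the level of $\infty$-categories, the construction of Campion and Maehara \cite{CM} takes the above theorem as its input.
That of Campion \cite{Campion} rests on an $(\infty,n)$-categorical pasting theorem, and that of Keidar and Neuhauser \cite{KN} on a new model for $(\infty,n)$-categories.
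For the statement about $\Theta_2$-sets, the original proof is the only one we know.

Our proof is shorter for three reasons.
First, a cell of a tensor product has a least \emph{support}, and this one fact shows that $\hat\otimes_a$ preserves monomorphisms and that $\mu$ and $\hat\mu$ are monomorphisms.
Secondly, the $1$-cells of a tensor product are words, and moving a chosen set of letters to the front of a word (\cref{sorting}) drives the fillings both for horizontal horns and for associativity.
This replaces the right-angled cut-points, best approximations and minimal impurities of \cite{Maehara}.
Since it can be carried out inside one hom-poset of an arbitrary cell, we find that $\hat\mu$ needs no horizontal horns, which is slightly more than was known.
Thirdly, a recognition principle reduces the treatment of equivalences to two small computations, so special outer horns do not appear.

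Several ideas are taken from \cite{Maehara}: the description of $1$-cells as shuffles, silhouettes, pure cells, the division of impurities into two kinds, the pairing used for vertical horns, and the use of Campbell's theorem on biequivalences.
No result of that paper is assumed.
Our gluing lemma is a cellular form of the patchwork lemma of discrete Morse theory \cite[Theorem 11.10]{Kozlov}, and our sorting operation is a variant of the parabolic projections used to study the weak order \cite{BB}.
Inner anodyne extensions of nerves of hom-posets also underlie the pasting theorem of \cite{HORR}.
The facts we import about Ara's model structure are stated in \cref{model,app recognition}, and none of them involves the Gray tensor product.

\cref{background} fixes notation, and \cref{Gray} defines the tensor product and describes its cells.
Supports are constructed in \cref{monos}.
\cref{pivots} contains the gluing and sorting lemmas, which are applied to the binary product in \cref{binary} and to associativity in \cref{associativity}.
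Products of higher arity and the closed structure are treated in \cref{consequences}.
Two standard arguments are written out in the appendices.

\section{Background}\label{background}

\subsection{Cellular sets}
The category $\Theta_2$ consists of the $2$-categories $[n;\mathbf q]=[n;q_1,\dots,q_n]$ and all $2$-functors between them.
Here $[n;\mathbf q]$ has objects $0,\dots,n$, and $\hom(k,\ell)$ is the poset $[q_{k+1}]\times\dots\times[q_\ell]$ if $k\le\ell$ and is empty otherwise.
Its underlying category is free on the elements of the posets $\hom(k-1,k)=[q_k]$, which we call \emph{edges}.
Presheaves on $\Theta_2$ are \emph{cellular sets}.
We write $N\colon 2\text{-}\mathrm{Cat}\to\cSet$ for the nerve, and identify $\theta\in\Theta_2$ with $N\theta$.

The category $\Theta_2$ is a Reedy category in which $[n;\mathbf q]$ has dimension $n+\sum q_k$ and the \emph{faces} are the monomorphisms.
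Its degeneracies have sections and are determined by them \cite[\S4]{BR}.
This property passes to each power $R=\Theta_2^a$, and has the usual consequences.
Every element of a presheaf on $R$ is uniquely a degeneracy of a non-degenerate one, and monomorphisms preserve non-degeneracy.
A monomorphism $X\incl Y$ is obtained by attaching, in order of dimension, one copy of $r$ along its boundary $\partial r$ for each non-degenerate element of $Y_r\setminus X_r$.

Simplicial sets are regarded as cellular sets by restriction along $\Theta_2\to\Delta$, $[n;\mathbf q]\mapsto[n]$.
This is cocontinuous and sends $\Delta[n]$ to $[n;\mathbf 0]$.
A simplicial set $K$ also has a \emph{suspension} $\Sigma K\in\cSet$, with two objects and with $K$ as the hom from the first to the second.
The functor $\Sigma$ preserves connected colimits, and $\Sigma\Delta[q]=[1;q]$.
We write $\JJ$ for the chaotic category on two objects and $J$ for its nerve.

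\subsection{Inner horns}
The objects and edges of $\theta=[n;\mathbf q]$ will be called its \emph{atoms}.
A face of $\theta$ \emph{uses} the objects in its image, and the edges that occur as factors of $1$-cells in its image.
Only the identity uses every atom.
The \emph{inner} atoms are the objects $k$ with $0<k<n$ and the edges $\ell\in[q_k]$ with $0<\ell<q_k$.

For an inner atom $\alpha$, the \emph{inner horn} $\Lambda^\alpha\theta\subset\theta$ is the union of the faces that fail to use some atom other than $\alpha$.
If $\alpha$ is the object $k$, the proper faces outside the horn are the $k$-th horizontal ones.
If $\alpha$ is an edge, the only proper face outside the horn is the one deleting that edge.
So these are Oury's \emph{horizontal} and \emph{vertical} inner horns, as used in \cite{Horns,Maehara}.
Their inclusions form sets $\Hh$ and $\Hv$.
We write $\cell(\mathcal S)$ for the class of transfinite composites of pushouts of maps in $\mathcal S$.

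The \emph{spine} of $\theta$ is the union of its objects, its edges and its generating $2$-cells.
It is glued together from copies of $[0]$, $[1;0]$ and $[1;1]$ along monomorphisms.

\subsection{Leibniz construction}
For a functor $F$ of several variables, $\hat F$ denotes its Leibniz (iterated pushout-product) construction.
The external product $X^1\ext\dots\ext X^a$ of cellular sets is the presheaf $(\theta_i)\mapsto\prod_iX^i_{\theta_i}$ on $R=\Theta_2^a$.
Its Leibniz construction preserves monomorphisms.

Write $G_!\colon\widehat R\to\cSet$ for the cocontinuous extension of a functor $G\colon R\to\cSet$.
If $F\colon\cSet^a\to\cSet$ is cocontinuous in each variable and $G$ is its restriction to $R$, then
\[
F(X^1,\dots,X^a)\cong G_!(X^1\ext\dots\ext X^a),
\]
and $\hat F$ is obtained by applying $G_!$ to the Leibniz external product.

For a natural transformation $\eta\colon P\to Q$ between cocontinuous functors $\widehat R\to\cSet$ and a map $f\colon X\to Y$, let $\hat\eta(f)$ be the map $PY\amalg_{PX}QX\to QY$.
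The following is standard; see \cite[Proposition 5.12]{RV}.

\begin{lemma}\label{leibniz}
If $\hat\eta(\partial r\incl r)\in\cell(\mathcal S)$ for all $r\in R$, then $\hat\eta(f)\in\cell(\mathcal S)$ for all monomorphisms $f$.
\end{lemma}

\subsection{Ara's model structure}\label{model}
We equip $\cSet$ with the model structure of \cite{Ara}.
Its cofibrations are the monomorphisms and its fibrant objects are the $2$-quasi-categories.
A functor $F$ of several variables is \emph{left Quillen} if it has a right adjoint in each variable and, for all cofibrations $f_i$, the map $\hat F(f_1,\dots,f_a)$ is a cofibration which is trivial as soon as one $f_i$ is.
We quote two results.

\begin{theorem}[{\cite[\S3 and Theorem 6.1]{Horns}}]\label{horns}
The maps in $\Hh\cup\Hv$ are trivial cofibrations, and every spine inclusion lies in $\cell(\Hh\cup\Hv)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 10.11]{Campbell}}]\label{biequivalence}
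The nerve of a $2$-functor that is a biequivalence is a weak equivalence.
\end{theorem}

The next statement is a formal consequence of Ara's comparison with Rezk's $\Theta_2$-spaces.
It is proved in \cref{app recognition}.

\begin{proposition}\label{recognition}
Let $F\colon\cSet\to\cSet$ preserve colimits and monomorphisms.
If $F$ sends the spine inclusions and the two maps $J\to[0]$ and $\Sigma J\to[1;0]$ to weak equivalences, then $F$ is left Quillen.
\end{proposition}

Finally, since every object is cofibrant, the usual gluing lemmas and induction on skeleta give the following.

\begin{lemma}\label{induction}
Let $\eta\colon P\to Q$ be as above, and suppose that $P$ and $Q$ preserve monomorphisms.
The class of $X$ for which $\eta_X$ is a weak equivalence is closed under coproducts, pushouts along monomorphisms, and unions of chains.
If it contains the representables, then it contains every presheaf.
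\end{lemma}

\section{The Gray tensor product}\label{Gray}

\subsection{The strict product}\label{strict}
We recall the presentation of $\A\boxtimes\B$ from \cite[Theorem I.4.9]{Gray}, writing composites of $1$-cells from left to right.
The objects are pairs $(x,y)$.
The underlying category is generated by arrows $(f,y)$ and $(x,g)$, subject only to functoriality in $f$ and in $g$.
The $2$-cells are generated by cells $(\alpha,y)$ and $(x,\beta)$ coming from the factors, and by cells
\[
\gamma_{f,g}\colon (x,g)(f,y')\Rightarrow(f,y)(x',g)\qquad(f\colon x\to x',\ g\colon y\to y').
\]
The relations say that $(-,y)$ and $(x,-)$ are $2$-functors, that $\gamma_{f,g}$ is natural in $2$-cells of either factor, and that it is compatible with identities and composites in $f$ and in $g$.
This is a monoidal structure with unit $[0]$, and $(\A\boxtimes\B)\co\cong\B\co\boxtimes\A\co$, where $(-)\co$ reverses $2$-cells.
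We write $\boxtimes_a$ for the $a$-fold product.

\subsection{The cellular product}
\begin{definition}[\cite{Maehara}]
For $a\ge0$, the functor $\otimes_a\colon\cSet^a\to\cSet$ is cocontinuous in each variable and is given on representables by $N\boxtimes_a(\theta_1,\dots,\theta_a)$.
We take $\otimes_0=[0]$ and $\otimes_1=\id$, and write $\otimes$ for $\otimes_2$.
\end{definition}

Thus a $\kappa$-cell of $\otimes_a(X^1,\dots,X^a)$ is an equivalence class $[x_1,\dots,x_a;\psi]$, where $x_i\in X^i_{\zeta_i}$ and $\psi\colon\kappa\to\boxtimes_a(\zeta_1,\dots,\zeta_a)$ is a $2$-functor.

\subsection{Words}
Fix $\theta_i=[n_i;q_{i,1},\dots,q_{i,n_i}]$ for $1\le i\le b$, and put $\C=\boxtimes_b(\theta_1,\dots,\theta_b)$.
The objects of $\C$ form the set $\prod_i[n_i]$, which we order coordinatewise.
A \emph{letter} of \emph{index} $i$ is a symbol $(i|k)$ with $1\le k\le n_i$.
For $s\le t$, let $S(s,t)$ be the set of letters $(i|k)$ with $s_i<k\le t_i$.

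\begin{definition}
A \emph{word} from $s$ to $t$ is an arrangement of $S(s,t)$ in a row, with the letters of each index in their natural order, together with a \emph{label} in $[q_{i,k}]$ for each letter $(i|k)$.
For parallel words we write $f\le g$ if:
\begin{itemize}
\item each letter has a label in $f$ no greater than its label in $g$; and
\item whenever $x$ has smaller index than $y$ and precedes $y$ in $f$, it also precedes $y$ in $g$.
\end{itemize}
\end{definition}

A labelled letter of index $i$ is the same thing as an edge of $\theta_i$.
The next description is also found in \cite[\S3]{Maehara}; we give a direct proof in \cref{app words}.

\begin{proposition}\label{words}
The hom-category $\C(s,t)$ is the poset of words from $s$ to $t$ (empty unless $s\le t$), and composition is concatenation.
\end{proposition}

The definition of the order shows that, for $f\le g$:
\begin{itemize}
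\item[(B)] a word lies in the interval $[f,g]$ if and only if its labels lie between those of $f$ and $g$, and it agrees with them on every pair of letters that $f$ and $g$ order alike.
\end{itemize}
A word from $s$ to $t$ \emph{visits} an object $z$ if it factors through $z$.
This means that $s\le z\le t$ and that the letters of $S(s,z)$ all precede those of $S(z,t)$; we call these two sets the \emph{sides} of $z$.
By (B), if $f$ and $g$ visit $z$, then so does every word in $[f,g]$.

\subsection{Cells}
A cell $\phi\colon[m;\mathbf r]\to\C$ consists of \emph{vertices} $v_0\le\dots\le v_m$ and monotone maps $[r_j]\to\C(v_{j-1},v_j)$.
Borrowing a term from \cite{DS}, we call the images of these maps the \emph{beads} of $\phi$.
Elements of beads are the \emph{words of $\phi$}.
The cell is non-degenerate exactly when its vertices are distinct and these maps are injective.
So a non-degenerate cell is just a composable sequence of non-empty chains of non-empty words, or a single object.

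Concatenation $\C(s,z)\times\C(z,t)\to\C(s,t)$ is an order embedding.
Hence a non-degenerate cell is an isomorphism onto a locally full sub-$2$-category of $\C$, and all its faces are non-degenerate.
We write $\chi\subset\phi$ if $\chi$ is a face of $\phi$.

There are two ways to enlarge a non-degenerate cell $\chi$.
\begin{itemize}
\item If all words in a bead visit an object $z$, then $\chi+z$ is obtained by cutting these words at $z$ and replacing the bead by the chain of initial parts followed by the chain of final parts.
If $z$ is already a vertex, we put $\chi+z=\chi$.
\item If a word $p$ is comparable with every word in a bead $c$, and $\min c<p<\max c$, then $\chi+p$ is obtained by replacing $c$ with $c\cup\{p\}$.
Similarly, $\chi-p$ is obtained by replacing $c$ with $c\setminus\{p\}$.
\end{itemize}
In both cases $\chi+\alpha$ is the smallest non-degenerate cell whose image contains $\chi$ and $\alpha$.

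\section{$\hat\otimes_a$ preserves monomorphisms}\label{monos}
The goal of this section is the following statement.

\begin{theorem}\label{mono}
If $f_1,\dots,f_a$ are monomorphisms, then so is $\hat\otimes_a(f_1,\dots,f_a)$.
\end{theorem}
\begin{proof}
By \cref{support} below, applied to blocks of size one, the functor $G=N\boxtimes_a$ satisfies the hypothesis of \cref{normal}.
So $G_!$ preserves monomorphisms, and in particular it preserves the Leibniz external product of the $f_i$.
\end{proof}

\subsection{A normal form}
Let $R=\Theta_2^a$ and $G\colon R\to\cSet$.
Call a cell of $G(r)$ \emph{full} if it is not in the image of $G(\delta)$ for any proper face $\delta$ of $r$.
The following is the familiar Eilenberg--Zilber argument.

\begin{lemma}\label{normal}
Suppose that every cell of every $G(r)$ is uniquely of the form $G(\delta)\psi$, with $\delta$ a face and $\psi$ full.
Then, for every $X\in\widehat R$, each cell of $G_!X$ is uniquely of the form $[x;\psi]$, with $x\in X_r$ non-degenerate and $\psi$ a full cell of $G(r)$.
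In particular, $G_!$ preserves monomorphisms.
\end{lemma}
\begin{proof}
Assume the conclusion for presheaves of dimension less than $d$, and let $r$ have dimension $d$.
The non-degenerate elements of $\partial r$ are the proper faces of $r$.
So the inductive hypothesis and our assumption identify $G_!(\partial r)\to G(r)$ with the inclusion of the cells that are not full.
Attaching $r$ along $\partial r$ therefore adds exactly the full cells of $G(r)$.
This proves the conclusion in dimension $d$, and the general case follows by taking the union of the skeleta.
\end{proof}

\subsection{Supports}\label{blocks}
Divide the indices $1,\dots,b$ into consecutive \emph{blocks} of sizes $b_1,\dots,b_a\ge0$.
Let $\C_u$ be the Gray product of the $\theta_i$ in the $u$-th block, so that $\C=\boxtimes_a(\C_1,\dots,\C_a)$.
The projection $\pi_u\colon\C\to\C_u$ deletes the letters of all other blocks.

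\begin{definition}
A word \emph{splits} a pair of its letters if they belong to the same block and a letter of another block lies between them.
A bead is \emph{pure} if none of its words splits a pair whose order varies along the bead.
A cell is \emph{pure} if all its beads are.
\end{definition}

If $h=h_1yh_2$ with the letter $y$ outside the $u$-th block, call the target of $\pi_uh_1$ a \emph{$u$-stop} of $h$.
For a parallel word $h'$, the projection $\pi_uh'$ visits this stop exactly when $h'$ agrees with $h$ on all pairs in the $u$-th block that $y$ separates in $h$.
Hence a bead $c$ is pure if and only if $\pi_uh'$ visits every $u$-stop of $h$, for all $u$ and all $h,h'\in c$.

\begin{lemma}\label{support}
A cell $\phi$ of $N\C$ is pure if and only if it can be written as
\[
\phi=\boxtimes_a(\sigma_1,\dots,\sigma_a)\circ\psi
\]
for some cells $\sigma_u\colon\zeta_u\to\C_u$ and $\psi\colon\kappa\to\boxtimes_a(\zeta_1,\dots,\zeta_a)$.
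In that case, exactly one such factorisation has all $\sigma_u$ non-degenerate and $\psi$ full.
\end{lemma}
\begin{proof}
Degeneracies can be absorbed into $\psi$, so we only consider non-degenerate $\sigma_u$.
The $2$-functor $T=\boxtimes_a(\sigma_1,\dots,\sigma_a)$ is then injective on objects.
It replaces each labelled letter of index $u$ by a non-empty word in the $u$-th block, whose set of letters does not depend on the label.
Suppose $Tf\le Tg$.
The labels of $f$ are at most those of $g$ because each $\sigma_u$ reflects order, and the relative position of two letters of different indices can be read off from the words replacing them.
So $f\le g$, and $T$ is an isomorphism onto a locally full sub-$2$-category.

A word $h$ lies in the image of $T$ if and only if, for each $u$, the word $\pi_uh$ lies in the image of $\sigma_u$ and all $u$-stops of $h$ are vertices of $\sigma_u$.
Necessity is clear.
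For sufficiency, each maximal run of letters from the $u$-th block is a segment of $\pi_uh$ between two vertices of $\sigma_u$, and so lies in the image of $\sigma_u$.
Thus $\phi$ factors through $T$, necessarily uniquely, if and only if the following holds for each $u$:
\begin{itemize}
\item[$(*)$] $\pi_u\phi$ factors through $\sigma_u$, and every $u$-stop of a word of $\phi$ is a vertex of $\sigma_u$.
\end{itemize}

A word in the image of $\sigma_u$ visits all vertices of $\sigma_u$ between its endpoints, so these conditions force $\phi$ to be pure.
Conversely, if $\phi$ is pure, we may start from the non-degenerate part of $\pi_u\phi$ and adjoin the $u$-stops one at a time by the operation $\chi\mapsto\chi+z$.
The result is the smallest non-degenerate cell satisfying $(*)$.
Finally, $\psi$ is full exactly when no $\sigma_u$ has a proper face satisfying $(*)$, that is, when each $\sigma_u$ is this smallest cell.
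\end{proof}

When all blocks have size one, every cell $\phi$ is pure.
We then call the tuple of faces $(\sigma_i\colon\zeta_i\to\theta_i)_i$ given by the lemma the \emph{support} of $\phi$, and say that $\phi$ \emph{uses} an atom of $\theta_i$ if $\sigma_i$ does.
By construction:
\begin{itemize}
\item[(U1)] $\phi$ uses an edge if and only if that labelled letter occurs in a word of $\phi$;
\item[(U2)] $\phi$ uses the object $k$ of $\theta_i$ if and only if $k$ is the $i$-th coordinate of a vertex, or some word of $\phi$ contains $(i|k)$ and $(i|k+1)$ in non-adjacent positions.
\end{itemize}
A cell is full exactly when it uses every atom, and any atom used by a face of $\phi$ is used by $\phi$.
Moreover, \cref{normal} gives the following for $G=N\boxtimes_b$ and $r=(\theta_1,\dots,\theta_b)$.

\begin{corollary}\label{subobject}
For any subpresheaf $X\subset r$, the cellular subset $G_!X\subset N\C$ consists of the cells whose support lies in $X$.
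\end{corollary}

\section{Silhouettes and pivots}\label{pivots}

\subsection{An example}
Take $\theta_1=\theta_2=\theta_3=[1;0]$, with blocks $\{1,2\}$ and $\{3\}$, and denote each letter by its index.
The words of length three form a hexagon:
\[
321<231<213<123,\qquad 321<312<132<123.
\]
A chain is impure when it contains both $321$ and $132$, or both $231$ and $123$.
The four chains of the first kind are paired off by inserting or deleting $312$, and the four of the second kind by inserting or deleting $213$.
Each pair is what a vertical inner horn is missing, and filling these four horns takes us from the pure cells to all of $N\C$.

The word $312$ is found as follows.
The block number falls in $132$ just after the letters $1$ and $3$, and moving these two letters to the front of $321$ gives $312$.
Dually, the block number rises in $231$ just after the letter $2$, and moving it to the front of $123$ gives $213$.
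The next two lemmas let us argue in this way in general.

\subsection{Gluing along pivots}
\begin{lemma}\label{gluing}
Let $A\subset N\C$ be a cellular subset, and let $U$ be the set of non-degenerate cells outside $A$.
Suppose that each $\chi\in U$ is assigned a \emph{rank} in some poset and a \emph{pivot} $\alpha$.
The pivot is either a word or an object other than the endpoints of $\chi$, and is such that $\chi+\alpha$ is defined.
Assume that:
\begin{itemize}
\item[(R1)] if $\chi\subset\phi$ in $U$, then the rank of $\chi$ is at most that of $\phi$;
\item[(R2)] cells of the same rank have the same pivot; and
\item[(R3)] if $\chi\in U$ has pivot $\alpha$, then every non-degenerate $\chi'$ with $\chi'+\alpha=\chi+\alpha$ lies in $U$ and has the same rank as $\chi$.
\end{itemize}
Then $A\incl N\C$ lies in $\cell(\Hh\cup\Hv)$.
If all pivots are words, it lies in $\cell(\Hv)$.
\end{lemma}
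\begin{proof}
The set $U$ is finite, and we may refine the order on the ranks to a total order.
Call $\phi\in U$ \emph{closed} if $\phi+\alpha=\phi$ for its pivot $\alpha$.
Each $\chi\in U$ with pivot $\alpha$ is a face of the closed cell $\chi+\alpha$, which has the same rank.
We adjoin the closed cells to $A$ in order of rank, and within one rank in order of dimension.

Let $\phi\colon\zeta\to\C$ be closed, with pivot $\alpha$.
Then $\alpha$ is an inner atom of $\zeta$.
A face $\chi$ of $\phi$ uses all other atoms of $\zeta$ exactly when $\chi+\alpha=\phi$, so these are the faces outside $\Lambda^\alpha\zeta$.
As $\phi$ is a monomorphism, it suffices to show that these are also the faces that are still missing when we reach $\phi$.

Suppose that $\chi$ lies in the horn but not in $A$.
If it has smaller rank than $\phi$, it has been adjoined already.
Otherwise it has the same rank and pivot as $\phi$.
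Then the closed cell $\chi+\alpha$ is a proper face of $\phi$, so again $\chi$ has been adjoined already.

Suppose instead that $\chi+\alpha=\phi$.
By (R3), $\chi$ is not in $A$ and has the same rank as $\phi$.
Any closed cell containing $\chi$ has at least this rank.
If it has exactly this rank, then it contains $\alpha$ and hence $\phi$.
So no such cell comes before $\phi$.
\end{proof}

When the pivot is a word $p$, the cells $\chi'$ in (R3) are just $\chi+p$ and $\chi-p$.

In our applications, every cell in $U$ runs from $(0,\dots,0)$ to $(n_1,\dots,n_b)$.
The \emph{silhouette} of such a cell is the interval $[f,g]$, where $f$ is the concatenation of the least words of its beads and $g$ that of the greatest.
Its \emph{outline} is the pair consisting of its silhouette and its set of vertices.
Both entries are ordered by inclusion, and neither can grow on passing to a face with the same endpoints.
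A face with the same outline is obtained by deleting words from the beads while keeping their least and greatest words.
Our ranks will be finite sequences that begin with the silhouette or the outline, ordered lexicographically.

\subsection{Sorting through an object}
Let $h$ be a word from $s$ to $t$, and let $s\le z\le t$.
Write $h^z$ for the word obtained from $h$ by moving the letters of $S(s,z)$ to the front, keeping all labels and the order on each side of $z$.
It visits $z$.

\begin{lemma}\label{sorting}
Let $f<g$ be words in a bead $c$ of a non-degenerate cell $\chi$, and let $z$ be an object visited by $g$ but not by $f$.
Let $x$ and $y$ be the letters of $g$ just before and just after $z$, and suppose that the index of $x$ is at least that of $y$.
Let $h$ be the greatest word in $c$ that is below $g$ and does not visit $z$, and put $p=h^z$.
Then:
\begin{itemize}
\item[(i)] $h<p<g$, and $p$ is comparable with every word in $c$;
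\item[(ii)] $\chi+p$ and $\chi-p$ use the same atoms, except that they may differ at the object $k$ of $\theta_i$ if $x=(i|k)$ and $y=(i|k+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
The successor $h'$ of $h$ in $c$ satisfies $h'\le g$ and visits $z$.
The word $p$ has the labels of $h$.
It orders pairs on the same side of $z$ as $h$ does, and all other pairs as $h'$ does.
So $h\le p\le h'$ by (B), and $p\ne h$ because $p$ visits $z$.

Since $h\le g$, the assumption on indices shows that $x$ precedes $y$ in $h$.
If $p$ were equal to $g$, then in $h$ the letter $x$ would be the last of its side and $y$ the first of its side.
Then $h$ would visit $z$, which is false.
This proves (i).

Every labelled letter of $p$ occurs in $h$.
Suppose that $(i|k)$ and $(i|k+1)$ are non-adjacent in $p$.
If they are on the same side of $z$, they are non-adjacent in $h$.
If they are on opposite sides, they are non-adjacent in $g$ unless they are $x$ and $y$.
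As $h$ and $g$ are words of $\chi-p$, part (ii) follows from (U1) and (U2).
\end{proof}

Reversing the order of the indices and of the labels gives the \emph{dual} lemma.
There $z$ is visited by $f$ but not by $g$, and the index does not fall in $f$ at $z$.
The word $h$ is the least one in $c$ that is above $f$ and does not visit $z$, and the inequalities in (i) become $f<p<h$.

\section{$\otimes_2$ is left Quillen in each variable}\label{binary}
We now prove the following theorem.

\begin{theorem}\label{each variable}
For every cellular set $Y$, the functors $-\otimes Y$ and $Y\otimes-$ are left Quillen.
\end{theorem}
\begin{proof}
Both preserve colimits, and both preserve monomorphisms by \cref{mono}.
The automorphism $(-)\co$ of $\cSet$ is left Quillen by \cref{recognition}, it permutes the spine inclusions, and $(X\otimes Y)\co\cong Y\co\otimes X\co$.
So it suffices to check the hypothesis of \cref{recognition} for $-\otimes Y$.

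By \cref{horn lemma} below and \cref{leibniz}, the functor $-\otimes Y$ sends inner horn inclusions into $\cell(\Hh\cup\Hv)$.
By \cref{horns}, it therefore sends spine inclusions to weak equivalences.
By duality, so does $X\otimes-$ for every $X$.

Let $w$ be $J\to[0]$ or $\Sigma J\to[1;0]$.
The map $w\otimes Y$ is a weak equivalence for $Y=[0]$, and also for $Y=[1;q]$ by \cref{vertical equivalence,horizontal equivalence} below.
By \cref{induction}, the same holds when $Y$ is a spine.
By the previous paragraph it then holds when $Y$ is representable, and hence for all $Y$ by \cref{induction} again.
\end{proof}

\subsection{Inner horns}
\begin{lemma}\label{horn lemma}
For every inner atom $\alpha$ of $\theta_1$, the map
\[
(\Lambda^\alpha\theta_1\incl\theta_1)\mathbin{\hat\otimes}(\partial\theta_2\incl\theta_2)
\]
lies in $\cell(\Hh\cup\Hv)$.
\end{lemma}
\begin{proof}
By \cref{subobject}, this map is an inclusion $A\incl N\C$ for which $U$ consists of the non-degenerate cells using every atom except possibly $\alpha$.
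All these cells run from $(0,0)$ to $(n_1,n_2)$.
We give each $\chi\in U$ a rank and a pivot, and apply \cref{gluing}.

\smallskip\noindent
\emph{Vertical horns.}
Let $\alpha$ be the letter $x=(1|k)$ with label $\ell$.
The labels $\ell-1$ and $\ell+1$ of $x$ both occur in the bead $c$ of $\chi$ that involves $x$.
Let $h$ be the greatest word in $c$ in which $x$ has label $\ell-1$, and let $p$ be obtained from $h$ by raising that label to $\ell$.
Then $h<p<\max c$, and $p$ is at most the successor of $h$ in $c$.

Give $\chi$ the pivot $p$ and the rank $(\text{outline},h)$.
Deleting words from $c$ can only lower $h$, so (R1) holds, and (R2) is clear.
Inserting or deleting $p$ changes neither the rank nor, by (U1) and (U2), the use of any atom other than $\alpha$.
So (R3) holds.

\smallskip\noindent
\emph{Horizontal horns.}
Let $\alpha$ be the object $k$, and let $[f,g]$ be the silhouette of $\chi$.
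Let $z$ be the object that $g$ visits just before the letter $y=(1|k+1)$.
Then $z_1=k$, so $z$ is not an endpoint of $\chi$.
There are two cases, and the silhouette determines which one occurs.

Suppose that $f$ visits $z$.
Then $\chi+z$ is defined by (B).
Give $\chi$ the pivot $z$, and let its rank be its silhouette.
To verify (R3), let $\chi'$ be any non-degenerate cell with this silhouette.
The cell $\chi'+z$ has the same silhouette.
By (U1) and (U2), the only atoms that it might use and $\chi'$ might not are $z_1=k$ and $z_2$.
But $\chi'$ uses $z_2$: either $z_2\in\{0,n_2\}$, or $y$ lies between $(2|z_2)$ and $(2|z_2+1)$ in $g$.
So $\chi'\in U$ if and only if $\chi'+z\in U$, which gives (R3).

Suppose that $f$ does not visit $z$.
Then $\chi$ has a bead whose greatest word visits $z$ and whose least word does not.
Since $y$ has the smallest possible index, \cref{sorting} applies to these two words and gives $h$ and $p=h^z$.
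Give $\chi$ the pivot $p$ and the rank $(\text{outline},h)$.
As $p$ visits $z$, inserting or deleting it does not change $h$.
By \cref{sorting}(ii), it affects the use of no atom except $\alpha$.
So (R3) holds.

In both cases (R1) and (R2) hold for the same reasons as before.
\end{proof}

\subsection{Equivalences}
\begin{lemma}\label{vertical equivalence}
The map $\Sigma J\otimes\theta\to[1;0]\otimes\theta$ is a weak equivalence for all $\theta\in\Theta_2$.
\end{lemma}
\begin{proof}
For a simplicial set $K$, consider the natural map
\[
\Sigma K\otimes\theta\longrightarrow([1;0]\otimes\theta)\times_{[1;0]}\Sigma K.
\]
It is invertible for $K=\Delta[q]$ by \cref{words}, since the second factor on the right just records the label of $(1|1)$.
Both sides preserve connected colimits in $K$, so it is invertible for $K=J$.
Thus $\Sigma J\otimes\theta$ is the nerve of the $2$-category obtained from $[1;0]\boxtimes\theta$ by multiplying each hom from $(0,s)$ to $(1,t)$ by $\JJ$.
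Its projection to $[1;0]\boxtimes\theta$ is bijective on objects and locally an equivalence, so \cref{biequivalence} applies.
\end{proof}

\begin{lemma}\label{horizontal equivalence}
The map $J\otimes[1;q]\to[1;q]$ is a weak equivalence for all $q\ge0$.
\end{lemma}
\begin{proof}
For a preordered set $P$, let $D(P)$ be the $2$-category with objects $P\times\{0,1\}$ which restricts to $P$ on each of the two levels, has no arrows from level $1$ to level $0$, and has
\[
\hom\bigl((s,0),(t,1)\bigr)=\{z\in P: s\le z\le t\}\times[q].
\]
Composition is given by the evident inclusions.
By \cref{words}, we have $D([m])\cong[m;\mathbf 0]\boxtimes[1;q]$ naturally in $[m]\in\Delta$; here $z$ is the first coordinate at which $(2|1)$ is read.

A cell $[n;\mathbf r]\to D(P)$ amounts to a cell $\psi\colon[n;\mathbf r]\to[1;q]$, a sequence $v_0\le\dots\le v_n$ in $P$ and, if $\psi$ passes from $0$ to $1$ at the $j$-th step, a sequence
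\[
v_{j-1}\le z_0\le\dots\le z_{r_j}\le v_j.
\]
So the set of such cells is $\coprod_\psi(NP)_{d(\psi)}$, naturally in $P$, where $NP$ is the simplicial nerve and $d(\psi)$ does not depend on $P$.
It follows that $ND(P)$ is the colimit of the $ND([m])$ over the simplices of $NP$.
In other words, $ND(P)\cong NP\otimes[1;q]$.
The $2$-functor $D(\JJ)\to D([0])=[1;q]$ is surjective on objects and locally an equivalence, so \cref{biequivalence} applies.
\end{proof}

\section{Associativity up to homotopy}\label{associativity}

\subsection{The comparison maps}
Let $b=b_1+\dots+b_a$.
We recall the natural transformation
\[
\mu\colon\otimes_a(\otimes_{b_1},\dots,\otimes_{b_a})\longrightarrow\otimes_b.
\]
Both functors are cocontinuous in each of their $b$ variables, so it is enough to define $\mu$ on representables.
There, in the notation of \cref{blocks}, it is the map
\[
\otimes_a(N\C_1,\dots,N\C_a)\to N\C,\qquad
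[\sigma_1,\dots,\sigma_a;\psi]\mapsto\boxtimes_a(\sigma_1,\dots,\sigma_a)\circ\psi.
\]

\begin{proposition}\label{lax}
The functors $\otimes_a$ and the maps $\mu$ form a normal lax monoidal structure on $\cSet$.
That is, $\mu$ is the identity when $a=1$ or when all $b_u=1$, and the two ways of using $\mu$ to flatten a threefold nested tensor product agree.
\end{proposition}
\begin{proof}
It suffices to check this on representables, where the first assertion is clear.
A cell of a threefold nested product is represented by three layers of $2$-functors.
Both ways of flattening compose these layers, and the results agree by coherence for the monoidal structure $\boxtimes$.
\end{proof}

Regard $\mu$ as a functor $\cSet^b\times\{0\to1\}\to\cSet$.
The \emph{Leibniz comparison map} $\hat\mu(f_1,\dots,f_b)$ is the value of its Leibniz construction at $(f_1,\dots,f_b,0\to1)$.

\begin{theorem}\label{assoc}
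For all monomorphisms $f_1,\dots,f_b$, the map $\hat\mu(f_1,\dots,f_b)$ lies in $\cell(\Hv)$.
In particular it is a trivial cofibration, and so is every component of $\mu$.
\end{theorem}
\begin{proof}
Let $G',G\colon\Theta_2^b\to\cSet$ be the restrictions of the source and target of $\mu$, and let $\eta\colon G'_!\to G_!$ be induced by $\mu$.
Then $\hat\mu(f_1,\dots,f_b)$ is the value of $\hat\eta$ at the Leibniz external product of the $f_i$, which is a monomorphism.
By \cref{leibniz}, it suffices to treat $\hat\eta(\partial r\incl r)$ for $r=(\theta_1,\dots,\theta_b)$.
This is done in \cref{identify,impure} below.
For the components of $\mu$, take $f_i$ to be $\varnothing\incl X^i$.
\end{proof}

\subsection{The missing cells}
\begin{lemma}\label{identify}
The map $\hat\eta(\partial r\incl r)$ is the inclusion $A\incl N\C$ of the cells that are pure or not full.
\end{lemma}
\begin{proof}
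By \cref{normal}, the cells of $G'(r)=\otimes_a(N\C_1,\dots,N\C_a)$ are uniquely of the form $[\sigma_1,\dots,\sigma_a;\psi]$, with all $\sigma_u$ non-degenerate and $\psi$ full.
So \cref{support} says precisely that $\mu$ identifies $G'(r)$ with the pure cells of $G(r)=N\C$.

If $\delta$ is a face in $\Theta_2^b$, then $G(\delta)$ replaces each letter by a non-empty word of the same index, and so takes impure cells to impure cells.
Hence $\psi$ is pure whenever $G(\delta)\psi$ is.
It follows that $G'$ inherits the hypothesis of \cref{normal} from $G$, and that its full cells are the pure full cells of $G$.
Thus $G'_!(\partial r)$ is the intersection of $G'(r)$ and $G_!(\partial r)$ inside $N\C$.
The domain of our map is therefore their union.
\end{proof}

\subsection{Attaching the impure cells}
\begin{lemma}\label{impure}
The inclusion $A\incl N\C$ of \cref{identify} lies in $\cell(\Hv)$.
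\end{lemma}
\begin{proof}
We apply \cref{gluing}, where now $U$ consists of the non-degenerate cells that are full and impure.

Given parallel words $f\le g$, call a word $w\in[f,g]$ \emph{late} if it splits a pair that it orders differently from $f$, and \emph{early} if it splits a pair that it orders differently from $g$.
By (B), a bead with least word $f$ and greatest word $g$ is impure exactly when it contains a late or an early word.

As we read $w$ from one letter of a split pair to the other, the block number changes and then returns to its original value.
So it strictly falls somewhere and strictly rises somewhere in between.
We can therefore make the following choices, depending only on $f$, $g$ and $w$.
\begin{itemize}
\item For each late $w$, choose an object $z^-(w)$ that is visited by $w$ but not by $f$, and at which the block number in $w$ falls.
\item For each early $w$, choose an object $z^+(w)$ that is visited by $w$ but not by $g$, and at which the block number in $w$ rises.
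\end{itemize}

Now let $\chi\in U$.
Suppose that its last impure bead is the $j$-th, and call this bead $c$.
Put $f=\min c$ and $g=\max c$.
\begin{itemize}
\item[(a)] If $c$ contains a late word, let $w$ be the greatest one and put $z=z^-(w)$.
Applying \cref{sorting} to $f<w$ gives $h$ and $p=h^z$, with $h<p<w$.
Give $\chi$ the pivot $p$ and the rank $(\text{outline},j,1,w,h)$.
\item[(b)] Otherwise, let $w$ be the least early word in $c$ and put $z=z^+(w)$.
Applying the dual of \cref{sorting} to $w<g$ gives $h$ and $p=h^z$, with $w<p<h$.
Give $\chi$ the pivot $p$ and the rank $(\text{outline},j,0,w,h)$, where the last two entries carry the reverse of the order on words.
\end{itemize}
Passing to a face with the same outline only deletes words from beads, and does not change which words are late or early.
So the first entry of the rank that changes must go down, which is (R1).
Condition (R2) is clear.

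It remains to check that inserting or deleting $p$ keeps $\chi$ in $U$ and preserves its rank.
The outline does not change.
The cell stays full by \cref{sorting}(ii), because the two letters of $w$ next to $z$ have different indices.
The $j$-th bead still contains $w$, so it is still the last impure bead.
In case (a), the word $w$ is still the greatest late word since $p<w$, and $h$ is unchanged since $p$ visits $z$.
The same reasoning applies in case (b), provided that $p$ is not late.

So suppose, in case (b), that $p$ splits a pair of letters that it orders differently from $f$.
If the two letters are on the same side of $z$, then $h$ also splits this pair and orders it as $p$ does.
So $h$ is late.
If they are on opposite sides, then $w$ orders them as $p$ does, because both words visit $z$.
Moreover, the two letters of $w$ next to $z$ lie weakly between them and belong to different blocks.
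So $w$ splits the pair, and $w$ is late.
Both conclusions contradict the assumption that $c$ contains no late word.
\end{proof}

\section{Higher arity and the closed structure}\label{consequences}

\subsection{$\otimes_a$ is left Quillen}
\begin{theorem}\label{quillen}
The functor $\otimes_a$ is left Quillen for every $a\ge1$.
\end{theorem}
\begin{proof}
The case $a=1$ is trivial, so let $a\ge2$.
Right adjoints exist by cocontinuity, and $\hat\otimes_a$ preserves cofibrations by \cref{mono}.
The functor $\otimes_2$ preserves weak equivalences in each variable by \cref{each variable}.
So does $\otimes_a$, by induction, since $\mu\colon\otimes_2(\otimes_{a-1},\otimes_1)\to\otimes_a$ is a natural weak equivalence by \cref{assoc}.

Let $f_1,\dots,f_a$ be monomorphisms, one of which is a trivial cofibration.
To simplify notation, suppose that it is $f_1$; the other positions are treated identically.
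Put $G=N\boxtimes_a$.
The monomorphism $G_!(f_1\ext Z)$ is a weak equivalence for each representable presheaf $Z$ on $\Theta_2^{a-1}$, and hence for all $Z$ by \cref{induction}.
Let $Z\incl Z'$ be the Leibniz external product of $f_2,\dots,f_a$.
The map $G_!(f_1\ext Z')$ is a pushout of $G_!(f_1\ext Z)$ followed by $\hat\otimes_a(f_1,\dots,f_a)$.
The latter is thus a weak equivalence by the $2$-out-of-$3$ property.
\end{proof}

\subsection{Right adjoints}
For finite lists $\mathbf X$ and $\mathbf W$ of cellular sets, write $[\mathbf X,\mathbf W;-]$ for the right adjoint of $\otimes(\mathbf X,-,\mathbf W)$, where we suppress the arity.

\begin{corollary}
For every $2$-quasi-category $A$, the mate
\[
[\mathbf X\mathbf Y,\mathbf Z\mathbf W;A]\longrightarrow\bigl[\mathbf Y,\mathbf Z;[\mathbf X,\mathbf W;A]\bigr]
\]
of $\mu\colon\otimes\bigl(\mathbf X,\otimes(\mathbf Y,-,\mathbf Z),\mathbf W\bigr)\to\otimes(\mathbf X,\mathbf Y,-,\mathbf Z,\mathbf W)$ is a trivial fibration.
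\end{corollary}
\begin{proof}
A lifting problem against a monomorphism $f$ transposes to the problem of extending a map into $A$ along $\hat\mu$.
Here $\hat\mu$ is evaluated at $f$ and at the inclusions of $\varnothing$ into the members of the four lists.
This is a trivial cofibration by \cref{assoc}.
\end{proof}

\appendix

\section{Recognising left Quillen functors}\label{app recognition}
\cref{recognition} is a variant of a recognition principle in \cite{Campbell}, with no condition on the products $J\times\theta$.
We use the following facts.
\begin{itemize}
\item Rezk's model structure \cite{Rezk} on $\widehat{\Theta_2\times\Delta}$ is the left Bousfield localisation of the injective one at the maps $w\ext\Delta[0]$, where $w$ runs over the maps listed in \cref{recognition} \cite[8.1 and Appendix]{Ara}.
\item The functor $X\mapsto X\ext\Delta[0]$ is left Quillen from Ara's model structure to Rezk's, and Ara's model structure is cartesian \cite[Theorem 8.4 and Corollary 8.5]{Ara}.
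\item The injective model structure coincides with the Reedy one \cite{BR}.
Its cofibrations and trivial cofibrations are thus generated by the Leibniz external products of the maps $\partial\theta\incl\theta$ with simplicial boundary and horn inclusions, respectively.
\end{itemize}

\begin{proof}[Proof of \cref{recognition}]
A cosimplicial frame on $[0]$ gives a left Quillen functor $E$ from the Kan--Quillen model structure to $\cSet$, with $E\Delta[0]=[0]$ \cite[Chapter 5]{Hovey}.
Let $\bar F\colon\widehat{\Theta_2\times\Delta}\to\cSet$ be the cocontinuous functor with
\[
\bar F(X\ext K)=FX\times EK.
\]
Since $F$ preserves monomorphisms and Ara's model structure is cartesian, $\bar F$ sends the above generators to cofibrations and trivial cofibrations, respectively.
So $\bar F$ is left Quillen for the injective model structure.
By hypothesis, it sends each $w\ext\Delta[0]$ to a weak equivalence, and these are maps between cofibrant objects.
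Hence it is left Quillen for Rezk's model structure \cite[Proposition 3.3.18]{Hirschhorn}.
Finally, $F\cong\bar F(-\ext\Delta[0])$ is a composite of left Quillen functors.
\end{proof}

\section{Coherence for words}\label{app words}
For products of copies of $[1;0]$, \cref{words} is Gray's coherence theorem \cite{Gray2}.
We follow the standard proof of the word property for Coxeter groups; see \cite[\S3.3]{BB}.

\begin{proof}[Proof of \cref{words}]
Bracket $\C$ to the left, and apply the presentation in \cref{strict} inductively.
The underlying category of $\C$ is free on the edges of the $\theta_i$, placed at all possible positions, so its $1$-cells are the words.
Since $\gamma$ is compatible with composites, every $2$-cell is a vertical composite of whiskered generators of two kinds, which we call \emph{moves}.
A \emph{raise} increases one label by $1$.
A \emph{swap} replaces two adjacent letters $yx$ by $xy$, where $x$ has smaller index than $y$.

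Every move goes strictly up in the order on words.
Conversely, if $f<g$, then there is a move $f\to f'$ with $f'\le g$.
Indeed, either some label can be raised, or some adjacent pair in $f$ is ordered differently in $g$ and can be swapped.
So there is a $2$-cell $f\Rightarrow g$ if and only if $f\le g$.

We prove uniqueness by induction on the size of $[f,g]$, the case $f=g$ being clear.
Consider two composites of moves from $f$ to $g$, beginning with $f\to f'$ and $f\to f''$.
If these two moves coincide, the inductive hypothesis applies.
Otherwise we claim that they extend to two equal composites from $f$ to some $h\le g$.
\begin{itemize}
\item If they involve disjoint sets of letters, they commute by the interchange law.
\item If one swaps a letter that the other raises, they commute by naturality of $\gamma$.
\item Otherwise they are the two swaps in a segment $x_3x_2x_1$ of strictly decreasing indices.
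They extend to the two sides of a hexagon ending at $x_1x_2x_3$.
This hexagon commutes by naturality of $\gamma_{-,x_3}$ with respect to the swap $x_2x_1\Rightarrow x_1x_2$.
\end{itemize}
In each case $h\le g$ follows from $f',f''\le g$; in the last case, note that $g$ must have $x_1$ before $x_2$ and $x_2$ before $x_3$.
Choose a $2$-cell $h\Rightarrow g$.
By the inductive hypothesis for $[f',g]$ and $[f'',g]$, each of our two composites equals the composite $f\Rightarrow h\Rightarrow g$.
\end{proof}

\end{document}
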